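\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=2.6cm]{geometry}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\qq}{\sim_{\QQ}}
\newcommand{\qQ}{\operatorname{q_{\QQ}}}
\newcommand{\Cl}{\operatorname{Cl}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Frac}{\operatorname{Frac}}
\newcommand{\mumu}{\boldsymbol{\mu}}
\newcommand{\no}[1]{$#1^o$}
\numberwithin{equation}{subsection}
\swapnumbers
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{proposition}[subsection]{Proposition}
\renewcommand{\arraystretch}{1.25}

\title{Rationality of canonical Fano threefolds of large Fano index}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Every Fano threefold with canonical singularities and Fano index $\ge 23$ is rational. This fails for index $22$.
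\end{abstract}
\maketitle

\section{Introduction}
A \emph{canonical Fano threefold} is a normal complex projective threefold $X$ with canonical singularities and ample $-K_X$. No condition is imposed on the Picard number or on $\QQ$-factoriality. The \emph{$\QQ$-Fano index} $\qQ(X)$ is the largest $q$ for which there is a Weil divisor $A$ with $-K_X\qq qA$.

Prokhorov \cite{P1} proved that a terminal $\QQ$-factorial Fano threefold of Picard number one with $\qQ(X)\ge 8$ is rational. This bound is sharp \cite{Ok}, and smaller indices were studied in \cite{P2}, \cite{P3}. These works rely on Sarkisov links and on computer lists of baskets of terminal points. Canonical singularities may be non-isolated and are not classified. For them, Jiang and Liu \cite{JL} obtained the sharp bound $\qQ(X)\le 66$. We extend the rationality theorem to this class and find the exact threshold.

\begin{theorem}\label{main}
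Every canonical Fano threefold $X$ with $\qQ(X)\ge 23$ is rational.
\end{theorem}

\begin{theorem}\label{example}
The hypersurface
\[
\{w^2+z^3+t^3+x^{12}y+y^{11}=0\}\subset \PP(5,6,22,22,33)
\]
is a non-rational canonical Fano threefold of $\QQ$-Fano index $22$.
\end{theorem}

The proof uses no computer search. Three algebraically independent sections of multiples of $A$, of total degree less than $q$, give a derivation of negative degree of the Cox ring, and then $X$ is rational. We show that such sections exist unless the Hilbert series is one of a few explicit ones, and we treat these directly. The main difficulty is the contribution to Riemann--Roch of the points that are neither Gorenstein nor terminal.

Section~\ref{s:prel} contains the reductions. The local contributions are computed in Section~\ref{s:local} and assembled in Section~\ref{s:RR}. In Sections~\ref{s:gen} and~\ref{s:hilb} we find the possible Hilbert series of a counterexample, and in Section~\ref{s:last} we exclude them. Theorem~\ref{example} is proved in Section~\ref{s:22}.

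\section{Preliminaries}\label{s:prel}
\subsection{Notation}
We write $\{x\}$ for the fractional part of $x$, $\|x\|$ for its distance to $\ZZ$, and $x_+=\max(x,0)$. The mean value of a periodic function $g$ on $\ZZ$ is $\langle g\rangle$. For a reduced fraction $b/r$ put
\[
\varphi_{b/r}(s)=\tfrac r2\{bs/r\}\bigl(1-\{bs/r\}\bigr).
\]
Then $12\langle\varphi_{b/r}\rangle=r-1/r$ and $\varphi_{b/r}(s)\equiv s^2\varphi_{b/r}(1) \bmod \ZZ$. We use freely that a diagonal group action on a purely transcendental field has a rational field of invariants.

\subsection{Set-up}\label{setup}
Suppose that Theorem~\ref{main} is false. The relation $-K\qq qA$ survives $\QQ$-factorialization and the MMP. For $q>9$ the MMP cannot end with a fibration, because its general fibre would be $\PP^1$ or a Du Val del Pezzo surface of degree divisible by $q$. So there are $\QQ$-factorial counterexamples of Picard number one. Following \cite[Proposition~2.10]{JL}, we choose among them one with the fewest crepant divisors. Until the end of Section~\ref{s:last} it is denoted by $X$, with $q=\qQ(X)\ge23$ and $-K_X\qq qA$.

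Let $R$ be the Cox ring of $X$. It is a normal Cohen--Macaulay domain. \emph{Homogeneous} refers to the grading by $\Cl(X)$, and \emph{degree} refers to the grading $R=\bigoplus R_s$ by $\Cl(X)/\text{torsion}=\ZZ A$. Homogeneous elements factor uniquely into elements that define prime divisors on $X$. The variety $Y=\operatorname{Proj}R$ is a canonical Fano threefold, and $Y\to X$ is \'etale in codimension one with finite abelian Galois group $\Gamma$. We keep the letter $A$ for the pull-back, so that $-K_Y\sim qA$ and $R_s=H^0(Y,sA)$.

\begin{lemma}\label{cDV}
Let $N$ be the Cartier index of $A$ at $P\in Y$, and let $(Y,P)=(U,0)/\mumu_N$ be the corresponding cyclic cover. Then $U$ is smooth or an isolated cDV point.
\end{lemma}
\begin{proof}
The germ $U$ is Gorenstein, so we must show that it is terminal. A crepant divisor over $U$ lies over a divisor $E$ over $X$ of log discrepancy $1/m$, where $m$ is the ramification index. Hence $m=1$, the divisor $E$ is crepant, and the pull-back of $A$ has integral coefficient along $E$. Extract $E$ \cite[Corollary~1.4.3]{BCHM} and run the MMP. This gives a counterexample with fewer crepant divisors.
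\end{proof}

Put $D=qA^3$ and $\kappa=-K_Y\cdot\hat c_2(Y)$, both computed on $Y$, where $\hat c_2$ is the orbifold Chern class. The ratio $\kappa/D$ is the same on $X$ and on $Y$.

\begin{theorem}[{\cite[Theorem~3.8]{JLL}, \cite[Theorem~2.7]{JL}}]\label{KM}
We have $\kappa\ge\frac14(q^2+2q-4)D$. In particular, $\kappa>142D$. If $q=23$ and $\kappa<150D$, then the tangent sheaf of $X$ has a quotient of rank one with $c_1\qq A$.
\end{theorem}

The last assertion says that $p=22$ in the notation of \cite{JL}. The next lemma is a form of the cylinder construction of \cite{KPZ}.

\begin{lemma}\label{der}
The ring $R$ has no non-zero derivation of negative degree. Equivalently, $\Spec R$ has no non-zero reflexive $3$-form of degree less than $q$.
\end{lemma}
\begin{proof}
The canonical module of $R$ is freely generated by a homogeneous $4$-form $\omega$ of degree $q$. A $3$-form $\eta$ corresponds to the derivation $h\mapsto\eta\wedge dh/\omega$. A homogeneous derivation $\partial\ne0$ of negative degree is locally nilpotent. Choose a homogeneous $h$ with $\partial h\ne0=\partial^2h$. Then $\Frac R=(\Frac\ker\partial)(h)$. Passing to elements of class $0$, we see that $X$ is birational to the product of a surface and $\PP^1$. Since $X$ is rationally connected \cite{Zh}, it is rational, contrary to our assumption.
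\end{proof}

\section{Non-Gorenstein points}\label{s:local}
\subsection{}
Let $U=\{F=0\}\subset\CC^4$ be smooth or an isolated cDV point. Let $\mumu_N$ act diagonally and freely in codimension one, with canonical quotient. We regard the weights $a_1,\dots,a_4$ of the coordinates and the weight $e$ of $F$ as elements of $\frac1N\ZZ/\ZZ$, and the elements of $\mumu_N$ as residues $k \bmod N$. Put $\theta=\sum a_i-e$; on $Y$ we have $\theta=q/N$. Let $r$ be the order of $\theta$ and write $N=rh$. We assume that $r>1$.

\begin{lemma}\label{age}
Let $k\theta\ne0$.
\begin{enumerate}
\item[(i)] Exactly one of the $ka_i$ is zero if $ke=0$, and none is zero otherwise.
\item[(ii)] $\sum\{ka_i\}=1+\{ke\}+\{k\theta\}$.
\item[(iii)] If $ke\ne0$, then $F$ contains a monomial $\prod x_i^{n_i}$ with $\sum n_i\{ka_i\}=\{ke\}$.
\end{enumerate}
\end{lemma}
\begin{proof}
The quotient is Gorenstein in codimension two, so $k$ fixes no curve on $U$. Thus at most one $ka_i$ vanishes, and none does if $ke\neq0$. Give $x_i$ the weight $\alpha_i\in(0,1]$ congruent to $ka_i$. By \cite[(4.6)]{Re}, $\sum\alpha_i\ge1+\operatorname{wt}F$. Since $\sum\alpha_i-\operatorname{wt}F\equiv k\theta$, we even have $\sum\alpha_i\ge1+\operatorname{wt}F+\{k\theta\}$. Add this to the same inequality for $-k$. If $ke\ne0$, the left side is $4$ and the right side is at least $4$. If $ke=0$, the left side is at most $5$ and the right side is at least $5$. So equality holds throughout, which gives all the assertions.
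\end{proof}

\subsection{}
Write $\mathbf e(x)=\exp(2\pi ix)$. For $k\theta\ne0$ put
\begin{equation}\label{mass}
m_k=\frac{(1-\mathbf e(k\theta))(1-\mathbf e(ke))}{N\prod_i(1-\mathbf e(ka_i))},
\qquad
\psi(s)=\sum_{k\theta\ne0}m_k\bigl(1-\mathbf e(ks/N)\bigr).
\end{equation}
If $ke=0$, the ratio of the two vanishing factors means the length of the fixed scheme of $k$. Expressing the factors through sines and using Lemma~\ref{age}(ii), we get $m_k>0$.

Along a singular curve the quotient is transversally $\frac1{h'}(b',-b')$. The \emph{type} of the curve is $\pm b/h'$, where $bb'\equiv1\bmod h'$. The \emph{local degree} of a germ of such a curve is its intersection number with a local anticanonical divisor, taken modulo $\ZZ$. It lies in $\frac1r\ZZ/\ZZ$. We call $F$ \emph{general} if it contains every monomial of weight $e$ and degree at most two.

\begin{proposition}\label{local}
If $F$ is general, then one of the following holds.
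\begin{enumerate}
\item[(a)] The quotient is $\frac1N(b',-b',N\theta)$ and $\psi=\varphi_{b/N}-\frac1r\varphi_{b/h}$, where $bb'\equiv1\bmod N$. If $h>1$, there is one singular curve, of type $b/h$ and local degree $1/r$.
\item[(b)] $r=2$, and the singular curves of type other than $1/2$ have local degree $0$.
\item[(c)] $(r,N)=(3,9)$, the singularity is isolated, and $\psi=2\varphi_{1/3}+\varepsilon_9$. Here $\varepsilon_9$ is the indicator function of $s\equiv\pm3\bmod9$.
\item[(d)] $(r,N)=(4,8)$, the singularity is isolated, $\psi(s)=3/4$ for odd $s$, and $\psi(s)=1$ for $s\equiv2,4,6\bmod8$.
\end{enumerate}
\end{proposition}
\begin{proof}
By \cite{II} (see also \cite{Mo}), the non-Gorenstein canonical cyclic quotients of $\CC^3$ are, up to the choice of a generator, $\frac1N(1,-1,c)$, $\frac1{4k}(1,2k+1,-2)$, $\frac1{14}(1,9,11)$ and $\frac19(1,4,7)$. They satisfy (a), (b), (b) and (c), respectively. So let $U$ be singular. Then
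\begin{equation}\label{quad}
e\notin\{0,a_1,\dots,a_4\},\qquad e=a_i+a_j\ \text{ for some $i\le j$.}
\end{equation}
Also, $e$ has order less than $N$, since Lemma~\ref{age}(iii) cannot hold when $ke=1/N$. We use Bernoulli functions, as in \cite{MS} and \cite{Mo}.

\subsection*{Step 1}
Call $a_1,\dots,a_4,-e,-\theta$ the \emph{members}. Their sum is $0$. Let $\nu(x)$ be the number of members equal to $x$ minus the number equal to $-x$. For a finitely supported odd function $n$ on $\QQ/\ZZ$ put
\[
|n|=\tfrac12\sum|n(x)|,\qquad (p^*n)(x)=n(px),\qquad \mathcal B_n(k)=\sum n(x)\{kx\}.
\]
Then $|\nu|\le6$, and Lemma~\ref{age} gives $\mathcal B_\nu(k)=0$ for $r\nmid k$. We have $|p^*n|=p|n|$ and $|(p^*-1)n|\ge(p-1)|n|$. If equality holds in the last inequality, then the support of $n$ is stable under multiplication by $p$.

The map $n\mapsto\mathcal B_n$ is a bijection from odd functions on $\frac1N\ZZ/\ZZ$ to odd functions on $\ZZ/N$ (\cite{MS}, \cite[\S5]{Re}). The identity $\sum_{j=0}^{p-1}\{x+j/p\}=\{px\}+\frac{p-1}2$ gives $\mathcal B_{p^*n}(k)=\mathcal B_n(k)$ for a prime $p\nmid k$, while $\mathcal B_{p^*n}(pk)=p\,\mathcal B_n(k)$. Counting dimensions, we obtain
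\begin{equation}\label{nu}
\nu=\prod_{p^j\parallel r}(p^*)^{j-1}(p^*-1)\,n
\end{equation}
for an odd function $n$ on $\frac1h\ZZ/\ZZ$. This $n$ is integral: if $(p^*-1)n$ is integral, then $n(px)\equiv n(x)$, and repeated division by $p$ leaves the support. For integral $n\ne0$ one has $|(2^*-1)n|\ge3$ and $|(3^*-1)n|\ge4$; the cases $|n|\le2$ are checked directly.

\subsection*{Step 2: $\nu=0$}
The members split into opposite pairs. By \eqref{quad}, $e=-\theta$ and $a=(\beta,-\beta,\gamma,-\gamma)$, and we may assume that $e=\beta+\gamma$ or $e=2\beta$. Let $r\ge3$. Lemma~\ref{age}(iii) gives
\begin{equation}\label{small}
0<\min(\|k\beta\|,\|k\gamma\|)\le 1/2r\qquad\text{whenever } ke=1/r.
\end{equation}
In particular, $h\ge2$.

Let $e=\beta+\gamma$. For $ke=1/r$ write $k\beta=\frac1{2r}+v$ and $k\gamma=\frac1{2r}-v$. Here $v$ runs over a coset of $\frac1h\ZZ/\ZZ$, and $\|v\|\le1/r$ by \eqref{small}. Some $v$ has $\|v\|\ge1/4$, and even $\|v\|\ge1/3$ if $h\ge3$ or $N=6$. For $r=3$ we get $v=\pm1/3$, and $2k$ violates Lemma~\ref{age}(i). So $r=4$, $h=2$, and $(a;e)=\frac18(3,5,7,1;2)$ up to a unit. This gives (d).

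Let $e=2\beta$. For every $k$ with $k\beta=\frac12+\frac1{2r}$ we get $0<\|k\gamma\|\le1/2r$. Hence $\beta$ has order $N=2r$, the number $r$ is even, and $\gamma=\pm(\beta+\frac12)$. Now take $k$ with $k\beta=\frac12+\frac1r$. Lemma~\ref{age}(iii) gives $2(\frac12-\frac1r)\le\frac2r$. So $r=4$, and we get the same weights.

\subsection*{Step 3: $\nu\ne0$ and $r\ge3$}
By \eqref{nu} and $|\nu|\le6$ we have $r\le7$. Note that $|\nu|=6$ implies $\nu(\theta)\ne0$. If $r=4$, then $\nu=2^*n'$ has $|\nu|=6$ and vanishes at $\pm1/4$. If $r=6$, or $r=7$, or $r=|n|=3$, then $\nu=(p^*-1)n'$ with $p$ odd and $|\nu|=(p-1)|n'|=6$. Here $2p\theta=0$, so $n'(p\theta)=n'(\theta)=0$ and again $\nu(\theta)=0$. All these cases are impossible.

There remain $r=5$ with $|n|=1$, and $r=3$ with $|n|\le2$. If $|n|=2$, some cancellation must occur, so $n$ is supported on $\pm x,\pm3x$ for some $x$. Up to a unit, the members are therefore as follows:
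\begin{align*}
r=5:\quad&\tfrac1{25}(1,6,11,16,21,20),&&\bigl(\tfrac1{20}(1,9,13,17),\theta,-\theta\bigr);\\
r=3:\quad&\tfrac1{27}(1,10,19,12,21,18),&&\bigl(\tfrac1{24}(1,11,17,19),\theta,-\theta\bigr),\\
&\bigl(\tfrac19,\tfrac49,\tfrac79,\beta,-\beta,\tfrac23\bigr),&&\bigl(x,x+\tfrac13,x+\tfrac23,-3x,\theta,-\theta\bigr),\ 6x\ne0.
\end{align*}
In each collection the last entry is $-\theta$.

In the first collection $e$ has order $N$. In the second and fourth, \eqref{quad} fails modulo $\theta$. In the third, \eqref{quad} leaves only $(a;e)=\frac1{27}(1,10,19,21;15)$, and Lemma~\ref{age}(iii) fails for $k=2$. In the fifth we may take $e=-1/9$, so $N>9$. Then some $k\equiv-1\bmod9$ has $\|k\beta\|\ge1/4$, and Lemma~\ref{age}(iii) fails again.

In the sixth collection, \eqref{quad} shows that the order of $x$ modulo $\theta$ is $5$, $6$ or $3$. The first two orders give
\[
(a;e)=\tfrac1{15}(1,11,12,\pm5;9)\quad\text{and}\quad\tfrac1{18}(1,7,13,15;12),
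\]
and Lemma~\ref{age}(iii) fails for $k=2$. For order $3$ we have $N=9$. Then three of the $a_i$ are $x,x+\frac13,x+\frac23$, while the fourth one, $e$ and $\theta$ have order $3$. Hence $m_k=1/9$ for all units $k$, and (c) holds.

\subsection*{Step 4: $r=2$}
Suppose that $\mumu_\ell$ fixes a curve on $U$, where $\ell$ is an odd prime or $\ell=4$. Put $k=N/\ell$. Looking at a general point of the curve, we may assume that $ka_1=0$, $ka_2=ke$, and that $ka_3=-ka_4$ has order $\ell$. We claim that $ke=0$ and $a_3+a_4=0$.

Let $\ell$ be odd. The restrictions of $\nu$ to $\{x: kx=0\}$ and to its complement both have the form $(2^*-1)n'$. So each of them vanishes if it involves at most two members. If $ke=0$, this proves the claim. If $ke\ne0$, it gives $2a_1=0$. As $U$ is generically smooth along the $x_1$-axis, $F$ contains a monomial $x_1^jx_i$, whence $2(e-a_i)=0$. Then $\mathcal B_\nu$ vanishes on even integers too, so $\nu=0$. Thus $e=1/2$ by Step~2, contradicting $ke\ne0$.

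Let $\ell=4$, so that $8\mid N$. By \eqref{nu},
\begin{equation}\label{shift}
\nu(x+\tfrac12)=\nu(x)\qquad\text{if $Nx$ is odd.}
\end{equation}
Suppose that $Ne$ is odd, say $ka_4=-ke$. Since $\nu(-e)>0$, we get $a_4=\frac12-e$. A quadratic monomial of $F$ has the form $x_1x_i$, and the other two weights add up to $\frac12$. One of them is $a_4$, so the other is $e$, contradicting \eqref{quad}. Hence $Ne$ is even, and \eqref{shift} gives $a_3+a_4=0$.

If $ke\ne0$, then \eqref{quad} allows us to assume $e=2a_3$, because $e=a_1+a_2$ would give $\theta=0$. Now $\nu$ is supported on $\frac2N\ZZ/\ZZ$, and \eqref{shift} with $N/2$ in place of $N$ gives $a_2=\frac12-e$. So $(a;e)=\frac1N(4,\frac N2-2,1,-1;2)$ up to a unit, and $N\ge16$ as $a_2\ne e$. The residue $N/2+1$ violates Lemma~\ref{age}(iii). The claim is proved.

Now \eqref{quad} gives $e=2a_1=2a_2$ and $a_2=a_1+\frac12$. As $F$ is general, the fixed curve is a node with tangent cone $x_1^2+x_2^2=0$ after scaling. Every element that acts non-trivially on $\omega_U$ interchanges its branches. So the local degree is $0$, and (b) holds.
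\end{proof}

\section{The Riemann--Roch formula}\label{s:RR}
\subsection{}
Put
\[
f(s)=\chi(Y,sA)-\chi(Y,(s-q)A),\qquad g(s)=2+\tfrac12Ds^2-f(s).
\]
By Serre duality and Kawamata--Viehweg vanishing, $f$ is even, $f(0)=2$, and $f(s)=\dim R_s$ for $0<s<q$. The Hilbert series of $R$ is $Q(\xi)/(1-\xi^q)$, where $Q=1+\sum_{s>0}f(s)\xi^s$.

\begin{proposition}\label{RR}
We have $\langle g\rangle=2-\kappa/12$ and
\begin{equation}\label{gsum}
g=\sum_P\psi_P+\sum_C(-K_Y\cdot C)\,\varphi_{x(C)}.
\end{equation}
Here $P$ runs over the non-Gorenstein points of $Y$, $C$ runs over its singular curves, and $x(C)$ is the type of $C$. In particular,
\begin{equation}\label{positive}
f(s)=\tfrac12Ds^2+\tfrac1{12}\kappa+\sum_{\zeta\ne1}m_\zeta\zeta^s,\qquad m_\zeta\ge0,
\end{equation}
where $\zeta$ runs over roots of unity.
\end{proposition}
\begin{proof}
Apply the Lefschetz--Riemann--Roch theorem (\cite{BFQ}, \cite{Ed}) to the stack $[(\Spec R\smallsetminus0)/\mathbb G_m]$, whose charts are those of Lemma~\ref{cDV}. It gives $\chi(sA)=\sum_\zeta p_\zeta(s)\zeta^{-s}$, where the degree of the polynomial $p_\zeta$ is at most the dimension of the fixed locus of $\zeta$.

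Up to a constant, $12p_1(s)=s(s+q)(2s+q)A^3+sA\cdot\hat c_2$. This gives the first two terms of \eqref{positive}. If $\zeta^q\ne1$, the fixed points are isolated, and they contribute the terms \eqref{mass} to $f$. If $\zeta^q=1\ne\zeta$, only the linear term of $p_\zeta$ survives in $f$. A fixed curve $C$ of transversal type $\frac1{h}(b',-b')$ then contributes $(-K_Y\cdot C)/(h|1-\zeta^{b'}|^2)$, and $1/(h|1-\zeta^{b'}|^2)$ is the corresponding Fourier coefficient of $-\varphi_{b/h}$. Since $g(0)=0$, the formula follows.
\end{proof}

\subsection{}\label{deform}
As in the construction of Reid's basket, perturb each local equation $F$ by a general semi-invariant of the same weight, and repeat this at the new points. The quotients stay canonical \cite{Ka}. The lengths of the isolated fixed schemes are preserved, and the fixed curves move in families. So neither $\sum\psi_P$ nor the total local degree of the curves of a given type changes. From now on the points $P$ in \eqref{gsum} are the resulting points, which are described by Proposition~\ref{local}.

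\section{Generators of small degree}\label{s:gen}
Order a minimal system of homogeneous generators of $R$ by degree. Let $x,y,z$ be the first three, let $d_1\le d_2\le d_3$ be their degrees, and put $\Sigma=d_1+d_2+d_3$. They define distinct prime divisors on $X$. In particular, $x$ and $y$ are algebraically independent.

\begin{lemma}\label{sum}
If $x,y,z$ are algebraically independent, then $\Sigma\ge q$. Otherwise $d_1,d_2,d_3$ have a common multiple less than $\Sigma$. In both cases $\Sigma\ge23$.
\end{lemma}
\begin{proof}
The first assertion is Lemma~\ref{der} applied to $dx\wedge dy\wedge dz$. Suppose that $x,y,z$ are dependent. Let $X\dashrightarrow\PP^1$ be the map with irreducible general fibre through which the functions $x^i/y^j\in\CC(X)$ factor. Let $h$ be a homogeneous prime element that is algebraic over $\CC(x,y)$ and not proportional to $y$. A function $h^i/y^j\in\CC(X)$ comes from $\PP^1$, where it has a single zero and a single pole. So each of $x,y,h$ defines the support of a whole fibre.

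Hence, after scaling, $x^{m_1}+y^{m_2}+z^{m_3}=0$, and $m_i\ge2$ by minimality. Let $l$ be the degree of this relation. The group $\pi_1(X_{\mathrm{reg}})$ is finite \cite{Br}, and it surjects onto the orbifold fundamental group of $\PP^1$. So there are no other multiple fibres and $\sum1/m_i>1$, that is, $k:=\Sigma-l>0$.

Assume that $\Sigma\le22$. The form $\eta=dx\wedge dy/z^{m_3-1}$ is reflexive of degree $k$. By Lemma~\ref{der}, $\eta\wedge dh=0$ if $\deg h\le22-k$. So $R$ agrees in these degrees with the subring generated by $x,y,z$. The exponents are $(2,2,m)$, $(2,3,3)$ or $(2,3,4)$. List the degrees of the generators accordingly as
\[
(a,b,c)=(k,km/2,km/2),\qquad(3k,2k,2k),\qquad(4,6,3).
\]
Put $n=a+b$ and $\sum h_j\xi^j=(1-\xi^l)/(1-\xi^c)$. In each case $n+1\le22-k$, $h_b=1$ and $h_n=h_{n+1}=0$. For $0\le j\le n+1$ we have
\[
u(j):=f(j)-f(j-a)-f(j-b)+f(j-n)=h_j+h_{n-j}.
\]
By \eqref{positive},
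\[
\sum m_\zeta|1-\zeta^a|^2|1-\zeta^b|^2=u(0)-u(a)-u(b)+u(n)=-2h_a\le0.
\]
Hence $u$ is the constant $Dab>0$. But $u(n+1)=0$, a contradiction.
\end{proof}

\begin{lemma}\label{Dbound}
We have $D<1/5$. If $f(1)\le1$, then $D<1/9$. If $f(2)\le1$, then $D<1/12$. If $f(2)\le1$ and $f(1)=0$, then $D<1/24$.
\end{lemma}
\begin{proof}
Let $m=16$ if $d_1+d_2\le7$, and $m=8$ otherwise. Then $m\le d_3$ by Lemma~\ref{sum}. By \eqref{positive} and Theorem~\ref{KM},
\[
S:=2\sum_{i,j\ge0}(m-id_1-jd_2)_+=\sum_{0\le i,j<m}f(i-j)\ge\frac{m^2}{12}\bigl(\kappa+(m^2-1)D\bigr)>\frac{m^2(m^2+141)}{12}D.
\]
The number $S$ is non-increasing in $d_1$ and $d_2$. For $m=16$ we get $D<S/8469$, and $S=1632$, $888$, $642$, $348$ for $(d_1,d_2)=(1,1)$, $(1,2)$, $(1,3)$, $(2,3)$. For $m=8$ we get $D<S/1093$, and $S=74$, $44$, $36$, $32$ for $(1,7)$, $(2,6)$, $(3,5)$, $(4,4)$.
\end{proof}

\section{Hilbert series}\label{s:hilb}
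\begin{proposition}\label{list}
The series $Q$ equals $\prod(1-\xi^{d})/\prod(1-\xi^{a})$, with weights $a$ and degrees $d$ as in one of the following rows.
\begin{center}\rm
\begin{tabular}{|c|l|l|c|l|}\hline
&weights&degrees&$D$&basket\\\hline
\no1&$7,8,9,12$&$36$&$1/168$&$\frac37,\frac13,\frac14,\frac18$\\
\no2&$6,8,9,10,15$&$18,30$&$1/120$&$2\times\frac12,2\times\frac13,\frac15,\frac18$\\
\no3&$8,9,10,12,15$&$24,30$&$1/180$&$\frac12,\frac25,\frac13,\frac14,\frac19$\\
\no4&$3,5,16,24$&$48$&$1/120$&$\frac38,2\times\frac13,\frac15$\\
\no5&$7,8,10,25$&$50$&$1/280$&$\frac12,\frac25,\frac27,\frac18$\\
\no6&$4,5,18,27$&$54$&$1/180$&$\frac12,\frac25,\frac14,\frac29$\\
\no7&$5,6,22,33$&$66$&$1/330$&$\frac12,\frac25,\frac13,\frac2{11}$\\\hline
\end{tabular}
\end{center}
\end{proposition}

A \emph{basket} $B$ is a finite collection of reduced fractions in $(0,\frac12]$. Put $g_B=\sum_{x\in B}\varphi_x$ and $f_B=2+\frac12Ds^2-g_B$. Each row of the table describes a weighted K3 complete intersection with the indicated degree $D$ and basket \cite{IF}. So it suffices to show that $f=f_B$ for one of these pairs $(B,D)$. We first compare $g$ with a basket.

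\subsection{}
Set aside all the points with $r=2$, with one exception: if the curves of a type $x\ne1/2$ carry an odd number of points of kind (a) with $r=2$, we keep one of them. The points of kind (a) that are not set aside are called \emph{ordinary}. Let $n_x$ be the total anticanonical degree of the curves of type $x$, minus $\sum1/r$ over the ordinary points on them. By Proposition~\ref{local}, $n_x\in\ZZ$ for $x\ne1/2$, and $n:=n_{1/2}\in\frac12\ZZ$. Formula \eqref{gsum} becomes
\begin{equation}\label{split}
g=\sum_{\text{ordinary}}\varphi_{b/N}+\sum_{x\ne1/2}n_x\varphi_x+m(2\varphi_{1/3}+\varepsilon_9)+G,\qquad G=n\varphi_{1/2}+G_2+G_4.
\end{equation}
Here $m$ counts the points of kind (c), $G_2$ comes from the points set aside, and $G_4$ comes from the points of kind (d).

The congruence $g(s)\equiv s^2g(1)\bmod\ZZ$ holds for $g$ and for the explicit terms. Hence it holds for $G$ and for $n\varphi_{1/2}+G_2$. The function $n\varphi_{1/2}$ is $q$-periodic, and $G_2(s)+G_2(s+q)$ is constant. So $2G_2(s)$ is linear modulo $\ZZ$. As $G_2$ is even, $4G_2(s)\in\ZZ$. Therefore
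\begin{equation}\label{cong}
8G(1)\in\ZZ,\qquad G(s)\equiv s^2G(1),\qquad G(2)\equiv n\pmod\ZZ.
\end{equation}

\begin{lemma}
All the numbers $n_x$ are non-negative.
\end{lemma}
\begin{proof}
Let $n_x<0$, where $x$ has denominator $h\ge3$. Then $\sum1/r>1$ and at most one $r$ equals $2$, so there are at least three ordinary points. Each has $12\langle\psi\rangle=h(r-1/r)$. Since $\langle g\rangle<2$, we get $41h/6<24$, that is, $h=3$. Now $g(3)\ge\frac34+1+1$ by \eqref{gsum}. As $D<1/5$, this forces $f(3)=0$ and $D\ge1/6$. Then $f(1)=0$, contrary to Lemma~\ref{Dbound}.

Let $n<0$. Then $\sum1/r>1/2$ with all $r\ge3$. So there are at least two ordinary points, and each contributes at least $2/3$ to $g(2)$. Hence $f(2)\le1$, so $D<1/12$, $f(2)=0$ and $2<g(2)<13/6$. There are thus at most three such points, which gives $n=-1/2$. By \eqref{cong}, $G(2)\ge1/2$. So $G(2)=1/2$ and there are exactly two points, with $r=(3,3)$, $(3,4)$ or $(3,5)$. Together with $G$ they contribute $\frac{11}6$, $\frac{23}{12}$, $\frac{59}{30}$ or $\frac{71}{30}$ to $g(2)$. Any other term of \eqref{split} contributes $0$ or at least $1/3$. This contradicts $2<g(2)<13/6$.
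\end{proof}

\subsection{}
Thus $G(s)=\sum c_\zeta(1-\zeta^s)$ with $c_\zeta\ge0$. In particular, $G\le2\langle G\rangle$, and every zero of $G$ is a period. Also $G(2)<4G(1)$ unless $G=0$, so $G(1)\ne1/8$. Hence there is a basket $B'$, consisting of copies of $\frac12$ and at most one $\frac14$, with $g_{B'}(1)=G(1)$. Let $B$ be the union of $B'$ and the fractions that occur in the first three terms of \eqref{split}. Then
\[
f=f_B-m\varepsilon_9-\varepsilon,\qquad \varepsilon:=G-g_{B'}.
\]
The function $\varepsilon$ is integral, $\varepsilon(1)=0$, and $\varepsilon(s)=\lfloor G(s)\rfloor\ge0$ for even $s$. The basket $B$ contains $2m\times\frac13$, and all its copies of $\frac12$ lie in $B'$.

\begin{lemma}\label{eps}
Suppose that $\varepsilon(2)=0$ and $\varepsilon\ne0$. Then there is $k\ge2$ such that $q\equiv2k\bmod4k$ and $B$ contains $\frac14$ and $(k-1)\times\frac12$. Moreover, $\varepsilon$ has period $4k$, vanishes on odd integers, and $\varepsilon(2j)=\lfloor|j|/2\rfloor$ for $|j|\le k$.
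\end{lemma}
\begin{proof}
If $G(2)=0$, then $\varepsilon=0$. So $G(2)=1/2$. It follows that $\frac14\in B'$, $G_4=0$, and $q$ is even. The function
\[
u(s)=G(s+2)-2G(s)+G(s-2)=\sum c_\zeta|1-\zeta^2|^2\zeta^s
\]
is integral, with $u(0)=1$ and $u(q)=-1$. Hence it is supported on a subgroup $2k\ZZ$ with $q/2k$ odd, and $u(2kj)=(-1)^j$. So $G$ is constant on odd integers, has period $4k$, and $G(2j)=|j|/2$ for $|j|\le k$. Since $c_{-1}\ge0$, the mean $k/4$ of $G$ over even integers is at most $G(1)$. This gives the number of halves. Finally, $k=1$ would give $\varepsilon=0$.
\end{proof}

\subsection{}
We use the packing technique of \cite{CC}. For any basket,
\begin{gather*}
g_B(2)=\sum b(r-2b)/r,\qquad \sum b=6-4f_B(1)+f_B(2),\\
D=2-2f_B(1)+f_B(2)-\sum b^2/r .
\end{gather*}
A \emph{packing} replaces $\frac{b_1}{r_1},\frac{b_2}{r_2}$ with $|b_1r_2-b_2r_1|=1$ by $\frac{b_1+b_2}{r}$, where $r=r_1+r_2$, and keeps $f_B(1)$ and $f_B(2)$. It increases $D$ by $1/(r_1r_2r)$ and the series $\sum_{s>0} f_B(s)\xi^s$ by $\xi^r/(1-\xi^{r_1})(1-\xi^{r_2})(1-\xi^r)$.

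The number $g_B(2)$ is $0$ or at least $1/3$. Since $0<D<1/5$, it is not $0$, and $f(2)\le f_B(2)\le2$. Then $f(1)\le1$ and $D<1/9$, so in fact $f_B(2)\le1$ and $D<1/12$. In the cases below, a possibility is excluded as soon as we obtain $\Sigma\le22$.

\subsection{Case: $f(1)=1$}
Here $f(2)=f_B(2)=1$ and $\varepsilon(2)=0$. The conditions $\sum b=3$ and $0<1-\sum b^2/r<1/12$ leave three groups of baskets:
\[
(\tfrac12,\tfrac13,\tfrac1r),\ 7\le r\le11;\qquad(\tfrac25,\tfrac1r),\ 6\le r\le8;\qquad(\tfrac12,\tfrac14,\tfrac15),\ (\tfrac12,\tfrac29).
\]
So $m=0$. If $\varepsilon=0$, then $d_1=1$, and we have respectively $d_2=6,5,4$ and $f(14)\ge4$, $f(12)\ge4$, $f(10)\ge4$. Hence $d_3\le14,12,10$ and $\Sigma\le21$. If $\varepsilon\ne0$, then $B=(\frac12,\frac14,\frac15)$ and $k=2$ in Lemma~\ref{eps}. Then $d_2=5$ and $f(8)=3$, so $\Sigma\le14$.

\subsection{Case: $f(1)=0$, $f_B(2)=1$}
Here $\sum b=7$ and $1<\sum b(r-2b)/r=1+2D<13/12$. The solutions are listed below. The last column is the bound $24-142D-\sum_{B\smallsetminus B'}(r-1/r)$ for $12\langle G\rangle$, rounded up.
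\begin{center}
\begin{tabular}{|l|c|c|c|}\hline
$B$&$D$&$f_B(3),\dots,f_B(9)$&bound\\\hline
$5\times\frac12,\frac13,\frac17$&$1/42$&$0,1,0,2,1,2,1$&$11.1$\\
$3\times\frac12,\frac37,\frac15$&$1/70$&$0,1,1,1,1,1,1$&$10.4$\\
$4\times\frac12,\frac25,\frac16$&$1/30$&$0,1,1,2,1,2,1$&$8.7$\\
$3\times\frac12,\frac25,2\times\frac13$&$1/30$&$1,1,1,2,1,2,2$&$9.2$\\\hline
\end{tabular}
\end{center}
To the second row we add its packings containing $\frac49$, $\frac5{11}$, $\frac6{13}$, with bounds $7.2$, $4.5$, $2$.

If $\varepsilon(2)=0$, then $\varepsilon=0$. We have $f_B(14)\ge3$ in the second row and $f_B(10)=3$ in the fourth. So $(d_1,d_2,d_3)$ is $(2,6,7)$, $(2,5,\le14)$, $(2,5,6)$ or $(2,3,10)$ if $m=0$, and it is $(2,5,8)$ if $m=1$.

Let $\varepsilon(2)=1$, so that $d_1\ge3$. In every case $G\le2\langle G\rangle<\min(2,G(1)+1)$. Hence $\varepsilon\le0$ on odd integers and $\varepsilon\le1$ on even ones. Outside the first row we get $f(5),f(7),f(9)>0$. No semigroup with two generators $\ge3$ contains $5,7,9$, so $\Sigma\le21$. In the first row $f(6),\dots,f(9)>0$, so $\Sigma\le6+7+9$ unless $(d_1,d_2)=(3,4)$. But $f(4)=1$ gives $G(4)=0$, hence $G(3)=G(1)$ and $f(3)=0$.

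\subsection{Case: $f_B(2)=0$}
Now $f(1)=0$, $\varepsilon(2)=0$ and $D<1/24$. By Lemma~\ref{eps}, $f_B\ge f$. The basket $B$ is obtained by packings from a unique basket $(1/r_1,\dots,1/r_6)$. For the latter, the value of $D$ is $2-\sum1/r_i$, and the second difference of the function $f_B$ at $s$ is $2-\#\{i:r_i\mid s\}$. Let $n_j=\#\{i:r_i=j\}$. Packings do not change the non-negative numbers
\[
f_B(3)=2-n_2,\quad f_B(4)=6-2n_2-n_3,\quad f_B(6)=20-6n_2-3n_3-2n_4-n_5.
\]
Since $\sum_Bb^2/r<2$, the Cauchy--Schwarz inequality gives $\sum r_i\ge19$. For the same reason,
\begin{equation}\label{kappa}
\kappa=24-\sum r_i+\sum_B\frac1r-\frac83m-12\langle\varepsilon\rangle<26-\sum r_i-\frac83m-12\langle\varepsilon\rangle.
\end{equation}

\subsection{Subcase: $(n_2,n_3)\ne(2,2)$}
The collection $(2,2,4,4,4,4)$ has $D=0$ and admits no packing. The other collections $(r_i)$ allowed by the above conditions are
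\[
(2,3,3,3,3,r),\quad(2,2,3,4,4,r)\quad(5\le r\le7),\qquad(2,3,3,3,4,4),\quad(2,2,3,4,5,5).
\]
As $D>0$, the basket $B$ is one of the following or a further packing of one of them.
\begin{center}
\begin{tabular}{|c|l|c|c|}\hline
&basket&$D$&$f_B(3),\dots,f_B(9)$\\\hline
A&$\frac38,2\times\frac13,\frac15$&$1/120$&$1,0,1,1,0,1,1$\\
B&$\frac25,3\times\frac13,\frac16$&$1/30$&$1,0,1,2,1,1,2$\\
C&$\frac12,4\times\frac13,\frac17$&$1/42$&$1,0,0,2,1,1,2$\\
D&$\frac25,2\times\frac13,2\times\frac14$&$1/30$&$1,1,1,1,1,2,2$\\
E&$\frac12,2\times\frac13,\frac27,\frac14$&$1/84$&$1,1,0,1,1,1,1$\\
F&$\frac37,2\times\frac14,\frac15$&$1/70$&$0,1,1,0,1,1,1$\\
G&$\frac12,\frac25,\frac14,\frac29$&$1/180$&$0,1,1,0,0,1,1$\\
H&$\frac12,\frac25,2\times\frac14,\frac16$&$1/30$&$0,1,1,1,1,2,1$\\
I&$2\times\frac12,\frac27,\frac14,\frac16$&$1/84$&$0,1,0,1,1,1,0$\\
J&$2\times\frac12,\frac13,2\times\frac14,\frac17$&$1/42$&$0,1,0,1,1,2,1$\\
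K&$2\times\frac12,\frac13,\frac14,2\times\frac15$&$1/60$&$0,1,1,1,0,1,1$\\\hline
\end{tabular}
\end{center}
Note that $m\le f_B(3)\le1$, and that $k\le3$ in Lemma~\ref{eps}.

Let $m=0$ and $\varepsilon=0$. Outside rows A, E, G there are three generators of degree at most $7$. In row E we have $f(14)\ge2$, so $\Sigma\le3+4+14$. A further packing gives $\Sigma\le3+5+11$ in row A and $\Sigma\le4+5+13$ in row G. Without further packings these two rows are \no4 and \no6.

Let $m=1$ and $\varepsilon=0$. Then $f(3)=0$, and $(d_1,d_2,d_3)$ is bounded by $(5,8,9)$ in row A, by $(6,7,8)$ in rows B, C, and by $(4,7,9)$ in rows D, E.

Let $m=0$ and $k=2$. Then $f(4)=0$, and $(d_1,d_2,d_3)$ is bounded by $(3,7,8)$ in row E, by $(5,8,9)$ in row G, and by $(6,7,8)$ in rows H--K.

Let $m=1$ and $k=2$. We are in row E and $12\mid q$, so $q\ge36$. Theorem~\ref{KM} gives $\kappa>324/84$, whereas $\kappa<3$ by \eqref{kappa}.

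Let $k=3$. We are in rows I--K and $q\ge30$. Theorem~\ref{KM} gives $\kappa>225/84$, whereas $\kappa<2$ by \eqref{kappa}.

\subsection{Subcase: $(r_i)=(2,2,3,3,r,r')$ with $4\le r\le r'$}
Here $f_B(3)=f_B(4)=0$, so $f=f_B$. All non-zero elements of degree $5,\dots,9$ are indecomposable. Let $p\le2$ be the number of packings that produce $\frac25$. After these packings,
\begin{gather*}
D=\tfrac13-\tfrac1r-\tfrac1{r'}+\tfrac p{30},\qquad f(5)=p-n_4,\qquad f(6)=2-2n_4-n_5,\\
f(7)=2+p-3n_4-2n_5-n_6,\qquad f(8)=4+p-4n_4-3n_5-2n_6-n_7.
\end{gather*}
Further packings to $\frac37$, $\frac27$, $\frac38$, $\frac2{11}$ increase $D$ by $\frac1{70}$, $\frac1{84}$, $\frac1{120}$, $\frac1{330}$.

If $r\ge6$, then $f(6)=2$, so $f(5)=f(7)=0$. Hence $p=0$, $r'=6$ and $D=0$, which is absurd.

Let $r=5$. Then $D>0$ gives $r'\ge6$, so $f(6)=1$. If $p\ge1$, then $p=1$ and $f(7)=f(8)=0$. So $r'=6$, and the only further packing is $\frac2{11}$. This is \no7. If $p=0$, then $r'\ge8$, and $r'=8$ is \no2. For $r'\ge9$ we have $D\ge1/45$ and $\kappa<2$, contrary to Theorem~\ref{KM}.

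Let $r=4$. Then $r'\ge6$ and $p\ge1$. If $p=2$, then $r'\ge7$ and $\Sigma\le5+7+8$. So $p=1$. The further packings, if any, produce $\frac37$, or $\frac27$, or $\frac38$, or both $\frac37$ and $\frac27$.
\begin{itemize}
\item For $r'\le7$ we get $D\le0$.
\item For $r'=8$, the inequality $D>0$ requires $\frac37$ or $\frac27$. Separately they give \no1 and \no5. Together they give $\Sigma=7+7+8$.
\item For $r'\ge10$, and for $r'=9$ with $\frac37$ or $\frac27$, we have $D\ge1/60$ and $\kappa<2$ by \eqref{kappa}. This contradicts Theorem~\ref{KM}.
\item For $r'=9$ without further packings we get \no3.
\end{itemize}
There remains $B=(\frac12,\frac38,\frac14,\frac19)$, with $D=1/72$, $\kappa=143D$ and $(d_1,d_2,d_3)=(8,8,9)$. By Theorem~\ref{KM}, $q=23$ and $\Spec R$ carries a non-zero reflexive $1$-form $\eta$ of degree $1$. By Lemma~\ref{sum}, $x,y,z$ are independent. So the product of $\eta$ with two of $dx,dy,dz$ is a non-zero $3$-form of degree at most $18$. This contradicts Lemma~\ref{der}, and Proposition~\ref{list} is proved.\qed

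\section{The seven remaining cases}\label{s:last}
\subsection{}
The numbers $d_1,d_2,d_3$ are the first three weights in Proposition~\ref{list}. By Lemma~\ref{sum}, $x,y,z$ are algebraically independent and $23\le q\le\Sigma$. The Hilbert series shows that there is a fourth generator $t$. Its degree is $12$, $10$, $12$ in the cases \no1, \no2, \no3, and it is $q$ in the cases \no4--\no7. In the latter cases $\Sigma=d/2$.

\begin{lemma}
The elements $x,y,z,t$ are algebraically independent.
\end{lemma}
\begin{proof}
Write $dx\wedge dy\wedge dz=u\eta$, where $u\in R$ is homogeneous and $\eta$ does not vanish in codimension one. By Lemma~\ref{der}, $\deg u\le\Sigma-q$. If the lemma fails, then
\begin{equation}\label{dt}
u\,dt=\alpha\,dx+\beta\,dy+\gamma\,dz.
\end{equation}
Here $\alpha,\beta,\gamma\in R$; for example, $dt\wedge dy\wedge dz=\alpha\eta$. If $u$ is constant, contraction with the Euler field gives $t\in(x,y,z)$, which is false. So $\Sigma-q\ge d_1$. Thus we are in case \no6 with $u=x$, or in case \no7 with $u\in\{x,x^2,y\}$.

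Let $\{v,v'\}=\{x,y\}$. We claim that $v^it\notin\CC[x,y,z]$ if $\deg v^it\le d/2$. Otherwise take $i\ge1$ minimal. The polynomial $v^it$ is at most linear in $z$ and is not divisible by $v$ in $\CC[x,y,z]$. So in $R$ the prime $v$ divides a non-zero element $v'^{\,j}(\lambda v'^{\,j'}+\mu z)$ with $\lambda,\mu\in\CC$. This contradicts the minimality of the generators.

By the claim, the monomials in $x,y,z,t$ of degree less than $d/2$ are linearly independent. By the Hilbert series they span $R$ in these degrees. So $\alpha,\beta,\gamma$ are polynomials in $x,y,z,t$. Let $u$ be a power of $v$. For degree reasons, $t$ can occur on the right side of \eqref{dt} only in the coefficient of $dv$. Integrating \eqref{dt} with $v$ fixed, we find a homogeneous $P\in\CC[x,y,z]$ such that $ut-P$ is algebraic over $\CC(v)$. By unique factorization, $ut-P$ is a constant multiple of a power of $v$. This contradicts the claim.
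\end{proof}

\subsection{}
Put $S=\CC[x,y,z,t]$ and $n=[\Frac R:\Frac S]$. As $X$ is not rational, $n\ge2$. Suitable powers of $x,y,z,t$ are sections of an ample Cartier divisor $MA$. They define a map $Y\dashrightarrow\PP^3$ of degree $nM^3/(d_1d_2d_3\deg t)$. This degree is at most $(MA)^3$, with equality only if there are no base points. Therefore
\begin{equation}\label{degree}
2\le n\le Dd_1d_2d_3\deg t/q,
\end{equation}
and equality on the right implies that $R$ is finite, hence free, over $S$. (Compare \cite{Ji}, where a hypersurface of degree $66$ is recovered from its Hilbert series.)

The right side of \eqref{degree} equals $36/q$ in the cases \no1 and \no2, which are thus excluded. It equals $48/q$ in case \no3, and $2$ in the cases \no4--\no7.

\subsection{Case \no3 with $q=23$}
Here $n=2$. So $\Frac R=(\Frac S)(w)$, where $w\in R$ is homogeneous and $w^2\in S$ is square-free. The element $dx\wedge dy\wedge dz\wedge dt/\omega$ lies in $R_{16}=\CC x^2$. Hence $\Spec R\to\Spec S$ is \'etale in codimension one outside $\{x=0\}$, and $w$ cannot vanish there. So $w$ is a constant multiple of a power of $x$, a contradiction.

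\subsection{}
In all the other cases equality holds in \eqref{degree}. Therefore $R=S\oplus Sw$ with
\[
w^2=at^2+bt+c,\qquad a,b,c\in\CC[x,y,z].
\]
This equation has degree $d$, where $d=30$ in case \no3. If $a=b=0$, then $\partial/\partial t$ contradicts Lemma~\ref{der}. If $a=0\ne b$, then $\Frac R=\CC(x,y,z,w)$ and $X$ is rational. So $a\ne0$, which excludes \no3. After scaling, $a$ is a monomial from the following table.
\begin{center}
\begin{tabular}{|c|l|c|c|c|}\hline
&$(q,a)$&$Z$&$V$&$W$\\\hline
\no4&$(24,1)$&$z/(xy)^2$&$x^5/y^3$&$w/(xy)^3$\\
\no5&$(25,1)$&$z^3/(xy)^2$&$x^4/(yz^2)$&$w/(xyz)$\\
\no6&$(23,x^2),(25,x),(27,1)$&$z/(xy)^2$&$x^5/y^4$&$w/(xy)^3$\\
\no7&$(23,x^4),(24,y^3),(25,x^2y),(27,y^2),$&$z/(xy)^2$&$x^6/y^5$&$w/(xy)^3$\\
&$(28,x^2),(30,y),(33,1)$&&&\\\hline
\end{tabular}
\end{center}
The functions $Z,V$ form a basis of the Laurent monomials of degree $0$ in $x,y,z$.

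The polynomial $c$ contains $z^{d/d_3}$. Indeed, otherwise $Y$ has a point with $N=d_3\nmid q$. Then $m_\zeta>0$ for $\zeta=\mathbf e(1/d_3)$, but $Q$ has no pole at $\zeta$.

\subsection{Case: $a$ is a square}\label{square}
The coordinate point of weight $5$ (of weight $7$ in case \no5) lies on $Y$, and this weight divides neither $q$ nor $d$. By Lemma~\ref{age}(iii), the local equation there has a linear term. So $c$ contains $xy^9$, $x^6y$, $xy^{10}$, $x^{12}y$ in the cases \no4--\no7, respectively.

A look at the monomials of degree $d-q$ shows that $b/\sqrt a$ is a polynomial divisible by $x$, and even by $xy$ outside case \no4. So completing the square does not affect the two monomials of $c$ that we have found. We obtain $\CC(Y)=\CC(Z,V,W,T)$, where the generators are $\Gamma$-semi-invariant and
\[
W^2=T^2+\Phi(Z,V).
\]
The Laurent polynomial $\Phi$ contains an odd power of $Z$ and one of $V^{\pm1}$.

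\subsection{Case: $a$ is not a square}\label{nonsquare}
Put $T=t/y^5$ in case \no6. In case \no7 put $T=t/y^4$, $xt/y^5$, $t/y^5$ for $q=24,25,30$. Then $at^2/(xy)^6=T^2/V$, and $bt/(xy)^6$ is a linear combination of $T/V$, $T$ and $TZ$. Also, $c/(xy)^6$ is a linear combination of $1,Z,Z^2,Z^3,V^{\pm1}$ and $ZV$. After completing the square,
\[
W^2=T^2/V+\Phi,\qquad\Phi=-\lambda^2/V+\Phi_0(Z)+V\Phi_1(Z),
\]
where $\lambda\in\CC$ and $\Phi_0$ contains $Z^3$. With $T'=(T-\lambda)/V$ this becomes
\[
W^2=2\lambda T'+\Phi_0(Z)+V\bigl(T'^2+\Phi_1(Z)\bigr).
\]
So $\CC(Y)=\CC(Z,W,T')$. If $\lambda=0$, these generators are semi-invariant and $X$ is rational. Thus $\lambda\ne0$, and $\Phi$ contains $Z^3$ and $V^{-1}$.

\subsection{End of the proof of Theorem~\ref{main}}
It remains to pass to the quotient by $\Gamma$. Suppose that a non-trivial element of $\Gamma$ fixes $Z$ and $V$. It acts on $W$ and $T$ by signs, so its fixed field is $\CC(Z,V,T)$, $\CC(Z,V,W)$ or $\CC(Z,V,W/T)$. The group $\Gamma$ acts diagonally on this field, so $X$ is rational.

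Otherwise the characters of $Z$ and $V$ generate the character group of $\Gamma$. Every monomial of $\Phi$ has the same character as $W^2$. Hence the characters of $Z$ and $V$ are squares, and $\Gamma$ has odd order. In case~\ref{square} it follows that $W/T$ is invariant, so $\CC(Y)=\CC(Z,V,W+T)$ has semi-invariant generators. In case~\ref{nonsquare} it follows that $T$ is invariant, so $T'$ is semi-invariant. In both cases $X$ is rational. This contradiction proves the theorem.\qed

\section{A non-rational threefold of Fano index $22$}\label{s:22}
\subsection{}
Let $X$ now be the hypersurface of Theorem~\ref{example}, where $x,y,z,t,w$ have weights $5,6,22,22,33$. It is well formed and quasi-smooth, with $-K_X=\mathcal O_X(22)$. Its singular locus consists of two terminal points, $\frac15(2,2,3)$ and $\frac13(2,1,1)$, and two rational curves. The curves are $\{x=w=0\}$, of type $\mathrm A_1$, and $\{x=y=0\}$, of type $\mathrm A_{10}$. They meet in three Gorenstein points $\frac1{22}(5,6,11)$. So $X$ is canonical. Once it is shown to be non-rational, Theorem~\ref{main} gives $\qQ(X)=22$.

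Let $\tilde X\to X$ be a functorial resolution. Locally it is toric. Each exceptional divisor is toric or ruled over one of the two curves, so it is rational. Hence $H^3(\tilde X,\QQ)=H^3(X,\QQ)$. By \cite{St}, the space $H^{2,1}$ is identified, through residues, with the part of degree $44$ of the Jacobian ring. This part has the basis
\[
x^4y^4,\qquad zt,\qquad x^2y^2z,\qquad x^2y^2t.
\]
The group $H=\mumu_3\times\mumu_3$ scales $z$ and $t$. It acts on the four residues by the characters $(1,1)$, $(2,2)$, $(2,1)$, $(1,2)$. The automorphism
\[
\gamma:(x,y,z,t,w)\longmapsto(x,-y,-z,-t,iw)
\]
acts on them by $-i,-i,i,i$.

\subsection{}
Suppose that $X$ is rational. By \cite{CG}, the intermediate Jacobian of $\tilde X$ is a product of Jacobians of curves, and automorphisms permute the factors. We rule this out by means of the group action, in the manner of \cite{Be}.

An $H$-orbit of three factors would force three of the four characters to agree on a subgroup of order $3$. This does not happen, so $H$ preserves every factor $J(C)$. The four characters are distinct, so $\gamma$ preserves $J(C)$ too, and $\gamma^2=-1$ on it.

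The curve $C$ is not elliptic, because $J(C)$ has automorphisms of orders $3$ and $4$. If $C$ is not hyperelliptic, the polarized automorphism group of $J(C)$ is $\operatorname{Aut}(C)\times\{\pm1\}$, in which $-1$ is not a square. So $C$ is hyperelliptic, and $H$ and $\gamma$ act on $C$. The image of $H$ embeds in $\operatorname{PGL}_2(\CC)$, so it is cyclic. Hence $C$ has genus $2$ and carries two mutually inverse characters of $H$. Then $\gamma$ acts on $H^0(C,K_C)$ by a scalar $\pm i$. But an automorphism that acts by a scalar is the identity or the hyperelliptic involution. This contradiction proves Theorem~\ref{example}.\qed

\begin{thebibliography}{BCHM}
\bibitem[BFQ]{BFQ} P. Baum, W. Fulton, G. Quart, \emph{Lefschetz--Riemann--Roch for singular varieties}, Acta Math. 143 (1979).
\bibitem[Be]{Be} A. Beauville, \emph{Non-rationality of the symmetric sextic Fano threefold}, in: Geometry and Arithmetic, EMS, 2012.
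\bibitem[BCHM]{BCHM} C. Birkar, P. Cascini, C. Hacon, J. McKernan, \emph{Existence of minimal models for varieties of log general type}, J. Amer. Math. Soc. 23 (2010).
\bibitem[Br]{Br} L. Braun, \emph{The local fundamental group of a Kawamata log terminal singularity is finite}, Invent. Math. 226 (2021).
\bibitem[CC]{CC} J. A. Chen, M. Chen, \emph{An optimal boundedness on weak $\QQ$-Fano $3$-folds}, Adv. Math. 219 (2008).
\bibitem[CG]{CG} H. Clemens, P. Griffiths, \emph{The intermediate Jacobian of the cubic threefold}, Ann. of Math. 95 (1972).
\bibitem[Ed]{Ed} D. Edidin, \emph{Riemann--Roch for Deligne--Mumford stacks}, Clay Math. Proc. 18 (2013).
\bibitem[IF]{IF} A. R. Iano-Fletcher, \emph{Working with weighted complete intersections}, in: Explicit Birational Geometry of 3-folds, Cambridge, 2000.
\bibitem[II]{II} M.-N. Ishida, N. Iwashita, \emph{Canonical cyclic quotient singularities of dimension three}, Adv. Stud. Pure Math. 8 (1987).
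\bibitem[Ji]{Ji} C. Jiang, \emph{Characterizing terminal Fano threefolds with the smallest anti-canonical volume}, arXiv:2109.03453.
\bibitem[JL]{JL} C. Jiang, H. Liu, \emph{A canonical Fano threefold has Fano index $\le66$}, arXiv:2508.16364.
\bibitem[JLL]{JLL} C. Jiang, H. Liu, J. Liu, \emph{Optimal upper bound for degrees of canonical Fano threefolds of Picard number one}, arXiv:2501.16632.
\bibitem[Ka]{Ka} Y. Kawamata, \emph{Deformations of canonical singularities}, J. Amer. Math. Soc. 12 (1999).
\bibitem[KPZ]{KPZ} T. Kishimoto, Yu. Prokhorov, M. Zaidenberg, \emph{$\mathbb G_a$-actions on affine cones}, arXiv:1212.4249.
\bibitem[Mo]{Mo} D. R. Morrison, \emph{Canonical quotient singularities in dimension three}, Proc. Amer. Math. Soc. 93 (1985).
\bibitem[MS]{MS} D. R. Morrison, G. Stevens, \emph{Terminal quotient singularities in dimensions three and four}, Proc. Amer. Math. Soc. 90 (1984).
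\bibitem[Ok]{Ok} T. Okada, \emph{Stable rationality of orbifold Fano $3$-fold hypersurfaces}, J. Algebraic Geom. 28 (2019).
\bibitem[P1]{P1} Yu. Prokhorov, \emph{Rationality of $\QQ$-Fano threefolds of large Fano index}, arXiv:1903.07105.
\bibitem[P2]{P2} Yu. Prokhorov, \emph{On the birational geometry of $\QQ$-Fano threefolds of large Fano index, I}, arXiv:2403.18389.
\bibitem[P3]{P3} Yu. Prokhorov, \emph{On the birational geometry of $\QQ$-Fano threefolds of large Fano index, II}, arXiv:2503.04177.
\bibitem[Re]{Re} M. Reid, \emph{Young person's guide to canonical singularities}, Proc. Sympos. Pure Math. 46 (1987).
\bibitem[St]{St} J. Steenbrink, \emph{Intersection form for quasi-homogeneous singularities}, Compositio Math. 34 (1977).
\bibitem[Zh]{Zh} Q. Zhang, \emph{Rational connectedness of log $\QQ$-Fano varieties}, J. Reine Angew. Math. 590 (2006).
\end{thebibliography}
\end{document}
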